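\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Concerning the Szlenk function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplying $\ee$ by a universal constant, which ordinal valued functions occur as $\ee\mapsto Sz(X,\ee)$ for a Banach space $X$. The two classical restrictions, submultiplicativity and doubling, are the only ones. The space can be taken to have an unconditional basis, and to be separable and reflexive if the function takes countable values.

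This refines the known characterization of the ordinals which occur as Szlenk indices. As applications, we strengthen a non-universality theorem and determine all triples of ordinals $(Sz(Y),Sz(X/Y),Sz(X))$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In order to show that no Banach space with separable dual contains all the others, Szlenk \cite{Sz} attached an ordinal $Sz(X)$ to each such space. This ordinal is the supremum of a family of ordinals $Sz(X,\ee)$, $\ee>0$. In many applications, such as asymptotically uniformly smooth renormings \cite{GKL}, what matters is the rate at which the supremum is approached. We call $\ee\mapsto Sz(X,\ee)$ the \emph{Szlenk function} of $X$. An isomorphism preserves it up to multiplying $\ee$ by a constant.

The possible values of the supremum are known. Causey \cite{C1} proved that for countable $\xi$, the ordinal $\omega^\xi$ is a Szlenk index unless $\xi=\omega^\lambda$ for a limit ordinal $\lambda$, and in \cite{C2} he extended the characterization to all ordinals. Less is known about the function. If $\varphi$ is a Szlenk function, then
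\[
\varphi(\ee\delta)\leqslant\varphi(\ee)\varphi(\delta),\qquad\text{and}\qquad \sigma<\varphi(\ee)\ \Longrightarrow\ \sigma\cdot2<\varphi(\ee/2);
\]
see \cite{La}. In \cite{C1}, building on \cite{LT}, mixed Tsirelson spaces are used to prescribe the supremum together with lower bounds for the function. Examples with a given power type of growth are discussed in \cite{C3}. To our knowledge, two-sided estimates have not been obtained for a general function.

We show that the two conditions above are the only restrictions. If $\varphi$ is a non-increasing function from $(0,1)$ to the successor ordinals greater than $1$ which satisfies them, then there is a Banach space $X$ with a $1$-unconditional basis such that
\[
\varphi(\ee)\leqslant Sz(X,\ee/2)\quad\text{and}\quad Sz(X,\ee)\leqslant\varphi(\ee/68)\qquad(0<\ee<1).
\]
There is no restriction on the size of the ordinals. If they are countable, $X$ can be taken separable and reflexive, with a larger universal constant. This is Theorem \ref{main}, and taking suprema recovers the characterizations of \cite{C1,C2}. The result is isomorphic in nature: some constant is unavoidable, and we do not describe the exact Szlenk functions of individual norms.

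The difficulty lies in the upper estimate. It requires passing from a norming set to its convex hull without losing more than a constant factor in $\ee$. The ordinal Szlenk index of a convex hull was computed by Lancien, Proch\'azka and Raja \cite{LPR} and by Causey \cite{C2}, and related quantitative results appear in \cite{C4}. We prove a version which follows several weighted rank functions at once.

The same spaces give the complete answer to the three-space problem for the value of the Szlenk index. An upper estimate for $Sz(X)$ in terms of a subspace and its quotient is due to Brooker and Lancien \cite{BL}; see also \cite{C1}. Causey \cite{C5} showed that $Sz(X)$ may exceed both $Sz(Y)$ and $Sz(X/Y)$. Theorem \ref{triples} lists all triples which occur. The examples of \cite{C5} account for the case in which $Sz(X)=\omega^\chi$ with $\chi$ a countable successor, so what is new here is the case of limit or uncountable $\chi$.

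Section 2 collects the facts we need about the Szlenk function and ordinals. Section 3 contains the estimate for convex hulls. In Section 4 we construct the spaces and compute their Szlenk functions. Section 5 contains the characterization and its applications.

\section{Banach spaces, ordinals, and scales}

All Banach spaces are real. For a $w^*$ compact set $L\subset X^*$, let $s_\ee(L)$ be the set of points of $L$ all of whose relative $w^*$ neighborhoods have diameter greater than $\ee$. The iterates $s_\ee^\sigma(L)$ are defined by taking intersections at limit ordinals. We let $Sz(X,\ee)$ be the least $\sigma$ with $s^\sigma_\ee(B_{X^*})=\varnothing$. It exists for every $\ee>0$ exactly when $X$ is Asplund, and then $Sz(X)=\sup_{\ee>0}Sz(X,\ee)$.

We use two standard facts \cite{La,C2}. First, $Sz(X\oplus Y)=\max\{Sz(X),Sz(Y)\}$. Second, if $Y$ is isomorphic to a subspace of a quotient of $X$, there is $C$ such that $Sz(Y,\ee)\leqslant Sz(X,\ee/C)$ for all $\ee$.

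Two non-increasing ordinal valued functions $\varphi,\psi$ on $(0,1)$ are \emph{equivalent} if for some $C\geqslant1$ and all $\ee$, $\varphi(\ee)\leqslant\psi(\ee/C)$ and $\psi(\ee)\leqslant\varphi(\ee/C)$. We call $\varphi$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\varphi$ is non-increasing and its values are successor ordinals greater than $1$,
\item[(A2)] $\varphi(\ee\delta)\leqslant\varphi(\ee)\varphi(\delta)$ for all $\ee,\delta\in(0,1)$,
\item[(A3)] $\sigma<\varphi(\ee)$ implies $\sigma\cdot2<\varphi(\ee/2)$.
\end{enumerate}

\begin{proposition}[see \cite{La}]\label{necessary}
The Szlenk function of an infinite dimensional Asplund space is admissible.
\end{proposition}

\begin{proof}
We recall the reasons. Put $B=B_{X^*}$. Item (A1) follows from compactness and the fact that $0\in s_\ee(B)$ for $\ee<2$. For (A2), each point of $s_\delta^\sigma(B)\setminus s_\delta^{\sigma+1}(B)$ has a neighborhood in $s_\delta^\sigma(B)$ contained in a ball of radius $\delta$. Such a ball is exhausted by $Sz(X,\ee)$ applications of $s_{\ee\delta}$. For (A3), if $x^*\in s_\ee^\sigma(B)$, then $s^\sigma_{\ee/2}(B)$ contains $\frac12x^*+\frac12B$, which survives $\sigma$ further applications of $s_{\ee/2}$.
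\end{proof}

The next result is stated in \cite{BL} for countable indices. We repeat the proof from there, with nets in place of sequences.

\begin{proposition}[\cite{BL}]\label{BL}
If $Y$ is a closed subspace of an Asplund space $X$ and $0<\ee<1$, then $Sz(X,\ee)\leqslant Sz(X/Y,\ee/24)\,Sz(Y,\ee/8)$.
\end{proposition}

\begin{proof}
Put $B=B_{X^*}$ and $\delta=\ee/8$. For $w^*$ compact $L$, a point of $s_\ee(L+\delta B)$ is the $w^*$ limit of a net in $L+\delta B$ at distance greater than $4\delta$ from it. Decomposing the net and passing to a subnet shows that the point lies in $s_\delta(L)+\delta B$. By induction and compactness, $s^\sigma_\ee(L+\delta B)\subset s^\sigma_\delta(L)+\delta B$ for all $\sigma$.

Let $\tau=Sz(X/Y,\delta/3)$ and let $R:X^*\to Y^*$ be the restriction map. Then $R(s_\ee^{\tau\sigma}(B))\subset s^\sigma_\delta(B_{Y^*})$, by induction on $\sigma$. For the successor step, suppose $x^*\in s^{\tau\sigma}_\ee(B)$ and $Rx^*\notin s_\delta^{\sigma+1}(B_{Y^*})$. Some neighborhood of $x^*$ in $s_\ee^{\tau\sigma}(B)$ lies in $x^*+3B_{Y^\perp}+\delta B$, so $\tau$ further derivations remove $x^*$.
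\end{proof}

For ordinals $\gamma$ and $\tau\geqslant1$, let $\lfloor\gamma/\tau\rfloor$ be the ordinal $j$ with $\tau j\leqslant\gamma<\tau(j+1)$. Put $[\gamma]_\beta=\lfloor\gamma/\omega^\beta\rfloor$. We note that $[\gamma+\gamma']_\beta=[\gamma]_\beta+[\gamma']_\beta$, and that $[\gamma]_\beta=\omega[\gamma]_{\beta+1}+p$ with $p$ finite. If $\beta$ is a limit ordinal and $\gamma$ is fixed, then $\omega^{\beta'}[\gamma]_{\beta'}=\omega^\beta[\gamma]_\beta$ for all sufficiently large $\beta'<\beta$.

A \emph{scale} is a sequence of ordinals $\alpha=(\alpha_k)_{k\geqslant0}$ such that
\[
\alpha_0=1,\qquad\alpha_{k+l}\leqslant\alpha_k\alpha_l,\qquad\alpha_k2^j\leqslant\alpha_{k+j+1}\qquad(j,k,l\geqslant0).
\]
Let $\Lambda$ be the class of ordinals $\xi\geqslant1$ which are successors or have cofinality $\omega$, and which are not of the form $\omega^\lambda$ with $\lambda$ a limit ordinal.

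\begin{lemma}\label{scales}
\begin{enumerate}[(i)]
\item If $\varphi$ is admissible, then $\alpha_0=1$ and $\alpha_k=\varphi(2^{-k})$, $k\geqslant1$, define a scale.
\item The suprema of scales are exactly the ordinals $\omega^\xi$, $\xi\in\Lambda$.
\item Suppose $\zeta<\xi\leqslant\zeta\cdot2$. Every sequence with $\alpha_0=1$, $\alpha_1\geqslant\omega^\zeta$, $\alpha_k\cdot2\leqslant\alpha_{k+1}$ and supremum $\omega^\xi$ is a scale.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $k\geqslant1$, write $\alpha_k=\sigma+1$ with $\sigma\geqslant1$. By (A3), $\alpha_{k+j+1}>\sigma2^{j+1}\geqslant(\sigma+1)2^j$. Similarly $\alpha_{j+1}>2^j$. Submultiplicativity is (A2).

(iii) For $k,l\geqslant1$, $\alpha_{k+l}<\omega^\xi\leqslant\omega^\zeta\omega^\zeta\leqslant\alpha_k\alpha_l$.

(ii) Since $\alpha_k\cdot2\leqslant\alpha_{k+2}$, the supremum of a scale has the form $\omega^\xi$ and has cofinality $\omega$. Suppose $\xi=\omega^\lambda$ with $\lambda$ a limit. Then $\alpha_1<\omega^{\omega^\mu}$ for some $\mu<\lambda$, so $\alpha_k\leqslant\alpha_1^k<\omega^{\omega^\mu}$ for all $k$, which is absurd. Conversely, take $\alpha_k=2^k$ if $\xi=1$, and $\alpha_k=\omega^{\omega^\mu k}$ if $\xi=\omega^{\mu+1}$. Any other $\xi\in\Lambda$ is not a power of $\omega$, so (iii) applies for some $\zeta$.
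\end{proof}

\section{Derivations of convex hulls}

In this section $X$ is a Banach space and $K$ is a compact Hausdorff space. We fix a $w^*$ continuous map $\pi:K\to B_{X^*}$ such that $B_{X^*}$ is the $w^*$ closed convex hull of $\pi(K)$. We also fix a set $\mathcal Q$ of operators of the form $(I-P)^*$, with $P$ of finite rank on $X$. We assume that for any $Q_1,\ldots,Q_p\in\mathcal Q$ there is $Q\in\mathcal Q$ with $\|Qx^*\|\leqslant\min_i\|Q_ix^*\|$ for all $x^*$.

A \emph{rank system} is a finite family $(\rho_r,c_r)$, where $c_r\geqslant0$ and $\rho_r$ is an upper semicontinuous ordinal valued function on $K$. That is, $\rho_r(g)\leqslant\rho_r(f)$ for all $g$ near $f$. For an ordinal $\beta$, put
\[
\Delta_\beta(f,g)=\sum\bigl\{c_r:[\rho_r(g)]_\beta<[\rho_r(f)]_\beta\bigr\}.
\]
Let $\eta\geqslant0$, and assume that for each $f\in K$ there is $Q\in\mathcal Q$ such that
\begin{equation}\label{tail}
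\|Q\pi(g)\|\leqslant\eta+\Delta_0(f,g)\quad\text{for all $g$ near $f$}.
\end{equation}
For bounded $h:K\to\mathbb R$, define
\[
\Psi_\beta h(f)=\eta+\limsup_{g\to f}\bigl(h(g)+\Delta_\beta(f,g)\bigr),
\]
where $g=f$ is allowed. The operation $\Psi_\beta$ is monotone and local, and it commutes with the addition of a continuous function. For $x^*\in B_{X^*}$, let
\[
\widehat h(x^*)=\inf\{a(x^*):a\text{ is affine and $w^*$ continuous},\ a\circ\pi\geqslant h\}.
\]
Then $\widehat h$ is upper semicontinuous, $\inf h\leqslant\widehat h\leqslant\sup h$, and $\widehat{nh}=n\widehat h$ for $n\in\nn$.

\begin{lemma}\label{hull}
For every ordinal $\beta$, every bounded $h$, every $t\in\mathbb R$ and every $\ee>0$,
\[
s_\ee^{\omega^\beta}\bigl(\{\widehat h\geqslant t\}\bigr)\subset\bigl\{\widehat{\Psi_\beta h}\geqslant t+\ee/2\bigr\}.
\]
\end{lemma}

\begin{proof}
We use induction on $\beta$. Let $x^*$ belong to the left side. Let $a$ be affine and $w^*$ continuous with $a\circ\pi\geqslant\Psi_\beta h$, let $\delta>0$, and put $b=a+\delta$. It suffices to show that $b(x^*)\geqslant t+\ee/2$. Put $u=h-b\circ\pi$. Each $f\in K$ has an open neighborhood $U_f$ such that
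\begin{equation}\label{local}
\rho_r(g)\leqslant\rho_r(f)\ \text{ for all }r,\qquad u(g)+\eta+\Delta_\beta(f,g)\leqslant0\qquad(g\in U_f).
\end{equation}

Case 1: $\beta=0$. Shrink $U_f$ so that \eqref{tail} holds on it, and take a finite subcover. We obtain one $Q\in\mathcal Q$ with $h+\|Q\pi(\cdot)\|\leqslant b\circ\pi$ on $K$. For each $x\in B_X$, the affine function $y^*\mapsto b(y^*)-(Qy^*)(x)$ therefore competes in the definition of $\widehat h$. Hence $\|Qy^*\|\leqslant b(y^*)-t$ on $\{\widehat h\geqslant t\}$. Since $I-Q$ is $w^*$ to norm continuous, for each $\delta'>0$ the point $x^*$ has a neighborhood in this set of diameter at most $2(b(x^*)-t)+\delta'$. Thus $\ee\leqslant2(b(x^*)-t)$.

Case 2: $\beta$ is a limit. For each $f$, $\Delta_\gamma(f,\cdot)=\Delta_\beta(f,\cdot)$ for all sufficiently large $\gamma<\beta$. Fix one $\gamma$ which works for the centers $f$ of a finite subcover. For $f',g\in U_f$ we have $\Delta_\gamma(f',g)\leqslant\Delta_\gamma(f,g)$, so \eqref{local} gives $\Psi_\gamma u\leqslant0$ on $U_f$. Thus $\Psi_\gamma h\leqslant b\circ\pi$ on $K$, and the inductive hypothesis for $\gamma$ applies.

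Case 3: $\beta=\gamma+1$. Fix $f$, and let $g\in U_f$. Call $g$ \emph{$r$-low} if $[\rho_r(g)]_\beta<[\rho_r(f)]_\beta$, and in this case put $v_r(g)=0$. Otherwise $[\rho_r(g)]_\gamma=\omega[\rho_r(f)]_\beta+p$ with $p$ finite, and we put $v_r(g)=p+1$. Let $v=\sum_rc_rv_r$ and $w=\Delta_\beta(f,\cdot)$. Note that $0\leqslant v\leqslant v(f)$ on $U_f$.

For $f'\in U_f$ and $g$ near $f'$,
\[
w(g)\geqslant w(f'),\qquad\Delta_\gamma(f',g)\leqslant w(f')+v(f')-v(g).
\]
This is checked term by term. If $f'$ is $r$-low, so is $g$, and $c_r$ occurs in $w(f')$. If $f'$ is not $r$-low, then $v_r(g)\leqslant v_r(f')$, with strict inequality whenever $c_r$ occurs in $\Delta_\gamma(f',g)$. Consequently, on $U_f$,
\[
\Psi_\gamma\bigl(v-i(\eta+w)\bigr)\leqslant v-(i-1)(\eta+w)\qquad(i\geqslant1).
\]
By \eqref{local}, $nu\leqslant v-n(\eta+w)$, so $\Psi_\gamma^n(nu)\leqslant v(f)$ on $U_f$ for every $n$. A finite subcover yields a constant $N$ with $\Psi^n_\gamma(nh)\leqslant nb\circ\pi+N$ on $K$ for every $n$.

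Now $x^*\in s_\ee^{\omega^\gamma n}(\{\widehat{nh}\geqslant nt\})$. Applying the inductive hypothesis $n$ times gives $nb(x^*)+N\geqslant nt+n\ee/2$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{criterion}
Assume \eqref{tail}. Suppose that $H:K\to[0,M]$ and $\eta'\geqslant0$ are such that for each $f$ and all $g$ near $f$,
\[
\Delta_\beta(f,g)\leqslant\eta'+H(f)-H(g).
\]
Then $Sz(X,\ee)\leqslant\omega^\beta n$ whenever $n\in\nn$ and $\ee>2(\eta+\eta'+M/n)$.
\end{corollary}

\begin{proof}
We have $\Psi_\beta H\leqslant H+\eta+\eta'$, so $\Psi^n_\beta0\leqslant M+n(\eta+\eta')<n\ee/2$. Apply Lemma \ref{hull} $n$ times, beginning with $\{\widehat0\geqslant0\}=B_{X^*}$.
\end{proof}

\section{Spaces on labelled trees}

\subsection{Definition and remarks}

A \emph{labelled tree} is a partially ordered set $\ttt$ in which the predecessors of each node form a finite chain, together with an ordinal valued function $o$ such that $s\prec t$ implies $o(s)>o(t)$. All its chains are finite. A \emph{segment} is a chain containing every node which lies between two of its members. For an ordinal $\theta$, let $\ttt_\theta$ consist of the non-empty sequences $((\gamma_1,i_1),\ldots,(\gamma_p,i_p))$ with $\theta>\gamma_1>\cdots>\gamma_p$ and $i_1,\ldots,i_p\in\nn$. It is ordered by extension, and the displayed node has label $\gamma_p$.

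Let $\alpha=(\alpha_k)_{k\geqslant0}$ be a sequence of non-zero ordinals with $\alpha_0=1$. A \emph{$k$-interval} is an interval $[\alpha_kj,\alpha_k(j+1))$, with $j$ an ordinal. Let $K_u$ consist of all functions $f:\ttt\to\{0,\pm2^{-k}\}$, $k\geqslant0$, whose support is a chain with labels in a single $k$-interval. Let $K_s$ consist of those members of $K_u$ which are multiples of the indicator of a segment. Both sets contain $0$.

For $K=K_u$ or $K=K_s$, let $X_u(\ttt,\alpha)$, respectively $X_s(\ttt,\alpha)$, be the completion of $c_{00}(\ttt)$ under
\[
\|x\|=\sup_{f\in K}\sum_{t\in\ttt}f(t)x(t).
\]
These are relatives of the Schreier spaces and of the James tree space. Below, $X$ denotes either of them. The unit vectors $e_t$ and their biorthogonal functionals $e_t^*$ have norm one, and $(e_t)$ is a $1$-unconditional basis of $X_u(\ttt,\alpha)$. The set $K$ is symmetric and pointwise compact, so $B_{X^*}$ is its $w^*$ closed convex hull.

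For a finite, downward closed $F\subset\ttt$, let $Q_F$ restrict functionals to $\ttt\setminus F$. It maps $K$ into $K$, so it is a contraction. Thus we are in the setting of Section 3, with $\pi$ the inclusion and $\mathcal Q=\{Q_F\}$.

A non-zero $f\in K$ determines the integer $k=k(f)$ and the $k$-interval $[\gamma(f),\gamma(f)+\alpha_k)$ containing the labels of its support. Let $o(f)$ be the least of these labels. We say that $g\in K$ \emph{extends} $f$ if $g=f$ on the downward closure $F$ of $\supp f$. In particular, every $g$ extends $0$. The extensions of $f$ form a neighborhood of $f$, and for them $Q_Fg=g-f\in K$.

If $g$ extends $f\neq0$, then $k(g)=k(f)$, $\gamma(g)=\gamma(f)$, and the labels of $\supp(g-f)$ lie in $[o(g),o(f))$. Moreover, for $0\leqslant r\leqslant k=k(f)$,
\begin{equation}\label{piece}
\text{the part of $g-f$ with labels in a given $(k-r)$-interval has norm at most $2^{-r}$},
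\end{equation}
since this part belongs to $2^{-r}K$.

\begin{lemma}\label{crude}
If all labels of $\ttt$ are less than $\omega^\mu$, then $Sz(X)\leqslant\omega^{\mu+1}$.
\end{lemma}

\begin{proof}
Use the single rank $\rho(f)=o(f)$, $\rho(0)=\omega^\mu$, with weight $1$. Then \eqref{tail} holds with $\eta=0$, and $\Delta_{\mu+1}=0$. Apply Corollary \ref{criterion} with $H=0$ and $n=1$.
\end{proof}

\subsection{Estimates for the Szlenk function}

\begin{lemma}\label{ranks}
Let $\alpha$ be a scale and $m\geqslant1$. Choose $\beta$ and $n\in\nn$ with $\omega^\beta n\leqslant\alpha_m<\omega^\beta(n+1)$, and put $M=16n2^{-m}$. There are a rank system $(\rho_r,c_r)$ on $K$ and a function $H:K\to[0,M]$ such that, whenever $g$ extends $f$,
\begin{enumerate}[(i)]
\item $\rho_r(g)\leqslant\rho_r(f)$ for all $r$,
\item $\|g-f\|\leqslant2^{-m}+\Delta_0(f,g)$,
\item $\Delta_\beta(f,g)\leqslant H(f)-H(g)$.
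\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iv)] $\rho_r(0)\geqslant1$ for all $r$, $\sum_rc_r\geqslant1$, and $\sum\{c_r:\rho_r(0)\geqslant\omega^\beta\}\leqslant M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\neq0$, $k=k(f)$, $0\leqslant r\leqslant k$, and $\tau=\alpha_{k-r}$. Define $\kappa_r(f)$ by
\[
\lfloor o(f)/\tau\rfloor=\lfloor\gamma(f)/\tau\rfloor+\kappa_r(f).
\]
Thus $\kappa_0(f)=0$ and $o(f)=\gamma(f)+\kappa_k(f)$. With $j=\lfloor\gamma(f)/\tau\rfloor$ we have $\tau j+\tau\kappa_r(f)\leqslant o(f)<\tau j+\tau+\alpha_k$. Therefore
\begin{equation}\label{range}
\tau\kappa_r(f)<\tau+\alpha_k\leqslant\tau(1+\alpha_r).
\end{equation}
If $g$ extends $f$, then $\kappa_r(g)\leqslant\kappa_r(f)$.

Case 1: $\beta=0$. Then all $\alpha_k$ are finite, $n=\alpha_m$, and $2^m\leqslant2n$. For $f\neq0$ and $k=k(f)$, put
\[
L(f)=\kappa_m(f)\ \text{ if }k\geqslant m,\qquad L(f)=2^{m-k}\kappa_k(f)\ \text{ if }k<m.
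\]
In the first case $L(f)\leqslant n$ by \eqref{range}, and in the second $L(f)<2^{m-k}\alpha_k\leqslant2n$. Put $L(0)=4n$. If $g$ extends $f$, then $L(g)\leqslant L(f)$ and
\[
\|g-f\|\leqslant2^{-m}\bigl(1+L(f)-L(g)\bigr).
\]
For $k\geqslant m$ this follows from \eqref{piece}, since the labels of $g-f$ meet at most $1+L(f)-L(g)$ of the $(k-m)$-intervals. For $k<m$, it holds because $g-f$ has at most $\kappa_k(f)-\kappa_k(g)$ non-zero coordinates. For $f=0\neq g$, the right side is at least $1$.

For $1\leqslant r\leqslant4n$, let $\rho_r$ be the indicator of $\{L\geqslant r\}$ and let $c_r=2^{-m}$. Put $H=2^{-m}L$. Then $\Delta_0(f,g)=H(f)-H(g)$ when $g$ extends $f$, and (i)--(iv) follow.

Case 2: $\beta\geqslant1$. Since $\alpha_m\leqslant\alpha_1^m$, every $\alpha_r$ with $r\geqslant1$ is infinite. For $1\leqslant r\leqslant m$, put $c_r=2^{1-r}$ and $\rho_r(0)=\alpha_r$. For $f\neq0$, put $\rho_r(f)=\kappa_r(f)$ if $r\leqslant k(f)$, and $\rho_r(f)=0$ otherwise. By \eqref{range}, $\rho_r(f)<\alpha_r$ for $f\neq0$, so (i) holds.

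For (ii) we may assume $g\neq f$. If $f=0$, then $c_1=1$ occurs in $\Delta_0(f,g)$. Otherwise let $k=k(f)$, and let $r\leqslant\min\{k,m\}$ be maximal with $\kappa_r(g)=\kappa_r(f)$. By \eqref{piece}, $\|g-f\|\leqslant2^{-r}$. Since $o(g)<o(f)$, we have $r<k$. So either $r=m$, or $c_{r+1}=2^{-r}$ occurs in $\Delta_0(f,g)$. This proves (ii).

Put $n_r=[\alpha_r]_\beta$. Since $\alpha$ is a scale, $n_r\leqslant2^{r+1-m}n$ for $1\leqslant r\leqslant m$. Hence, if $S\subset\{1,\ldots,m\}$ has least member $r_0$ and $p\leqslant n_{r_0}$, then
\begin{equation}\label{geometric}
\sum_{r\in S}c_rp\leqslant2^{2-r_0}n_{r_0}\leqslant M/2.
\end{equation}
Taking $p=1$ and $S=\{r:n_r\geqslant1\}$ proves (iv), with $M/2$ in place of $M$.

Now fix $f\neq0$, let $k=k(f)$, and let $p$ be the leading coefficient in the Cantor normal form of $\alpha_k$. We claim that
\[
q:=[\rho_r(f)]_\beta\geqslant1\quad\text{implies}\quad q\leqslant p\leqslant n_r.
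\]
The point is that $p$ does not depend on $r$. Let $\tau=\alpha_{k-r}$. Since $\beta\geqslant1$, we have $\tau\omega^\beta=\omega^\delta$ for some $\delta$, and $\tau<\omega^\delta$. By \eqref{range},
\[
\tau+\omega^\delta q=\omega^\delta q\leqslant\tau\kappa_r(f)<\tau+\alpha_k.
\]
Thus $\omega^\delta q<\alpha_k\leqslant\tau\alpha_r<\omega^\delta(n_r+1)$. So $\omega^\delta p$ is the leading term of $\alpha_k$, and the claim follows.

By the claim and \eqref{geometric}, $H(f):=\sum_rc_r[\rho_r(f)]_\beta\leqslant M/2$ for $f\neq0$. Put $H(0)=M$. Then (iii) is clear for $f\neq0$. For $f=0\neq g$ it holds because $\Delta_\beta(0,g)\leqslant M/2$.
\end{proof}

\begin{theorem}\label{treespace}
Let $\alpha$ be a scale with supremum $\theta$, and let $X$ be $X_u(\ttt,\alpha)$ or $X_s(\ttt,\alpha)$.
\begin{enumerate}[(i)]
\item If $m\geqslant1$ and $\ee>34\cdot2^{-m}$, then $Sz(X,\ee)\leqslant\alpha_m$.
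\item If $\ttt=\ttt_\theta$ and $\ee<2^{-k}$, then $Sz(X,\ee)>\alpha_k$.
\end{enumerate}
In particular, $Sz(X)\leqslant\theta$, with equality if $\ttt=\ttt_\theta$.
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{ranks} and Corollary \ref{criterion} with $\eta=2^{-m}$ and $\eta'=0$.

(ii) For $t\in\ttt_{\alpha_k}$ put $f_t=2^{-k}\sum_{s\preceq t}e_s^*\in K$. Put $f_\varnothing=0$ and $o(\varnothing)=\alpha_k$. If $\gamma<o(t)$, then $f_{t^\frown(\gamma,i)}\to f_t$ in the $w^*$ topology as $i\to\infty$, and $\|f_{t^\frown(\gamma,i)}-f_t\|=2^{-k}>\ee$. By induction on $\gamma$, $f_t\in s^\gamma_\ee(B_{X^*})$ whenever $\gamma\leqslant o(t)$. Take $t=\varnothing$.
\end{proof}

\subsection{A reflexive version}

Let $T$ be Tsirelson's space in the form of Figiel and Johnson \cite{FJ}. It is reflexive, its unit vector basis is normalized and $1$-unconditional, and
\begin{equation}\label{tsirelson}
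\|a\|\geqslant\frac12\sum_{i=1}^j\|E_ia\|\quad\text{for finite sets }j\leqslant E_1<\cdots<E_j,
\end{equation}
where $Ea$ is the restriction of $a$ to $E$. Let $A$ be the set of $a\in B_T$ with all coordinates in $\{0,1,\frac12,\frac14,\ldots\}$. It is pointwise compact. We write $Q_N$ for the restriction of a sequence to $(N,\infty)$.

\begin{lemma}\label{G}
For each $j\in\nn$ there is $G_j:A\to\{0,\ldots,2j\}$ with the following property. For each $a\in A$ there is $N_0$ such that for all $b\in A$ near $a$ and all $N\geqslant N_0$,
\[
G_j(b)\geqslant G_j(a),\qquad j\|Q_Nb\|\leqslant3+G_j(b)-G_j(a).
\]
\end{lemma}

\begin{proof}
Let $G_j(a)$ be the supremum of the sums $\sum_i(\lceil j\|E_ia\|\rceil-3)$ over finite, possibly empty, families of finite sets $j\leqslant E_1<E_2<\cdots$. A positive term has $\|E_ia\|>3/j$. By \eqref{tsirelson}, there are fewer than $j$ positive terms, and their sum is at most $2j$. So the supremum is attained.

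Fix an optimal family for $a$, and take $N_0\geqslant j$ beyond its members. For $b$ near $a$, no term of the sum decreases. Adjoining an arbitrary finite set $E>N_0$ gives $G_j(b)\geqslant G_j(a)+j\|Eb\|-3$.
\end{proof}

The next construction is modelled on the spaces $Z^V$ of Odell, Schlumprecht and Zs\'ak \cite{OSZ}, with $V=T^*$.

\begin{theorem}\label{reflexive}
Let $\alpha$ be a scale of countable ordinals. There is a separable, reflexive space $\widetilde X$ with a $1$-unconditional basis such that $Sz(\widetilde X,\ee)>\alpha_k$ for $\ee<2^{-k}$, and $Sz(\widetilde X,\ee)\leqslant\alpha_m$ for $m\geqslant1$ and $\ee>750\cdot2^{-m}$.
\end{theorem}

\begin{proof}
Let $\theta=\sup_k\alpha_k$, $X=X_u(\ttt_\theta,\alpha)$ and $K=K_u$. Identify the countable set $\ttt_\theta$ with $\nn$. Let $\widetilde K$ be the set of $p=(a,(f_i))\in A\times K^{\nn}$ such that $\supp f_i\subset[i,\infty)$ for all $i$, and $\supp f_i\subset[i,i')$ whenever $i<i'$ and $a_{i'}\neq0$. This set is compact, and $\pi(p)=\sum_ia_if_i$ is pointwise continuous on it.

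Let $\widetilde X$ be the completion of $c_{00}$ under $\|x\|=\sup_{p\in\widetilde K}\pi(p)(x)$. Its basis is normalized and $1$-unconditional. Since $K\subset\pi(\widetilde K)$, the norm of $\widetilde X^*$ is at most that of $X^*$, and $\|e_t^*\|=1$ in $\widetilde X^*$. The proof of Theorem \ref{treespace}(ii) therefore gives the lower estimate.

Step 1: A rank system. Fix $m$, and take $\beta,n,M,(\rho_r,c_r),H$ from Lemma \ref{ranks}. Let $D=\{1,\frac12,\ldots,2^{-m}\}$. For $d\in D$ and $p=(a,(f_i))$, let $\nu_d(p)$ be the number of $i$ with $a_i=d$. By \eqref{tsirelson}, $\nu_d(p)\leqslant\nu:=2^{m+3}$. Let $f^d(p)=f_i$, where $i$ is the last index with $a_i=d$, and let $f^d(p)=0$ if there is no such index. We use the ranks
\[
\rho_{d,r}(p)=(\rho_r(0)+1)(\nu-\nu_d(p))+\rho_r(f^d(p)),\quad\text{with weights }dc_r.
\]
We also use, for $1\leqslant l\leqslant2^{m+1}$, the indicator $\rho'_l$ of $\{p:G_{2^m}(a)<l\}$, with weight $2^{1-m}$. Write $\widetilde\Delta_\gamma$ for the corresponding sums.

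Fix $p=(a,(f_i))$. Take $N$ so large that $a_i\notin D$ for $i>N$, each $f^d(p)$ is supported in $[1,N]$, and Lemma \ref{G} applies for $j=n$ and $j=2^m$. Let $q=(b,(g_i))$ be so close to $p$ that the conclusions of that lemma hold and, for $i\leqslant N$, $g_i$ extends $f_i$ and $b_i=a_i$ whenever either of them lies in $D$.

Call $d\in D$ \emph{new} if $b_i=d$ for some $i>N$. If $d$ is new, then $\nu_d(q)>\nu_d(p)$, so $\rho_{d,r}(q)<\rho_{d,r}(p)$ for every $r$. If $d$ is not new, then $\nu_d(q)=\nu_d(p)$ and $f^d(q)$ extends $f^d(p)$. In particular, all our ranks are upper semicontinuous.

Step 2: The tail estimate. Let $i$ be the last index in $[1,N]$ with $b_i\neq0$. Then
\[
Q_N\pi(q)=b_iQ_Ng_i+\sum_{i'>N}b_{i'}g_{i'},
\]
where the first term is absent if there is no such $i$. Scaling $Q_Nb$ by a power of $2$ shows that the last sum has norm at most $2\|Q_Nb\|$. By Lemma \ref{G}, this is at most $6\cdot2^{-m}$ plus the contribution of the ranks $\rho'_l$ to $\widetilde\Delta_0(p,q)$.

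If $b_i\notin D$, the first term has norm at most $2^{-m}$. Suppose $b_i=d\in D$, so that $f_i=f^d(p)$. If $d$ is new, the first term has norm at most $d\leqslant\sum_rdc_r$. If $d$ is not new, then $g_i=f^d(q)$, and the first term has norm at most $d\|g_i-f_i\|_{X^*}\leqslant2^{-m}+d\Delta_0(f_i,g_i)$. In either case, its norm is at most $2^{-m}$ plus the contribution of the ranks $\rho_{d,r}$. Thus \eqref{tail} holds with $\eta=7\cdot2^{-m}$.

Step 3: The upper estimate. If $d$ is not new, the ranks $\rho_{d,r}$ contribute to $\widetilde\Delta_\beta(p,q)$ the amount
\[
d\Delta_\beta(f^d(p),f^d(q))\leqslant d\bigl(H(f^d(p))-H(f^d(q))\bigr),
\]
by the additivity of $[\,\cdot\,]_\beta$.

Suppose $d$ is new. If $\rho_r(0)<\omega^\beta$, then $\beta\geqslant1$ and $\rho_{d,r}<\omega^\beta$ everywhere, so this $r$ contributes nothing. By Lemma \ref{ranks}(iv), the ranks $\rho_{d,r}$ then contribute at most
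\[
dM\leqslant2dM+d\bigl(H(f^d(p))-H(f^d(q))\bigr).
\]
The sum of all new $d$ is at most $2\|Q_Nb\|\leqslant\frac2n(3+G_n(b)-G_n(a))$. Finally, the ranks $\rho'_l$ contribute nothing if $\beta\geqslant1$, and $2^{1-m}(G_{2^m}(b)-G_{2^m}(a))$ if $\beta=0$.

Accordingly, put
\[
\widetilde H(p)=\sum_{d\in D}dH(f^d(p))+\frac{4M}n\bigl(2n-G_n(a)\bigr)+2^{1-m}\bigl(2^{m+1}-G_{2^m}(a)\bigr),
\]
omitting the last term if $\beta\geqslant1$. Since $M\geqslant8$ when $\beta=0$, we have $0\leqslant\widetilde H\leqslant11M$. We have shown that
\[
\widetilde\Delta_\beta(p,q)\leqslant12M/n+\widetilde H(p)-\widetilde H(q).
\]
As $M/n=16\cdot2^{-m}$, Corollary \ref{criterion} gives $Sz(\widetilde X,\ee)\leqslant\alpha_m$ for $\ee>2(7+192+176)2^{-m}$.

Step 4: Reflexivity. By Step 3, $\widetilde X$ is Asplund, so it does not contain $\ell_1$. By James's theorem \cite{J}, it remains to show that every normalized block sequence $(x_j)$ has unbounded partial sums.

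Let $[u_j,v_j]$ be the range of $x_j$, and choose $(a,(f_i))\in\widetilde K$ with $\sum_ia_if_i(x_j)>1/2$. Restrict each $f_i$ to $[u_j,v_j]$ and discard the indices $i>v_j$. Among the indices $i\leqslant u_j$ with $a_i\neq0$, only the last can now contribute. Discard the others and move this one to $u_j$. We obtain a coefficient sequence $a^j$ and a functional $y_j^*$, both supported in $[u_j,v_j]$, with $\|a^j\|_T\leqslant2$ and $y_j^*(x_j)>1/2$.

Since $T$ does not contain $\ell_1$, there are $w_1,\ldots,w_J\geqslant0$ with $\|\sum_jw_ja^j\|_T\leqslant1$ and $\sum_jw_j$ as large as we wish. Rounding down, we may assume that each non-zero $w_j$ is an integer power of $2$. Then $\sum_jw_jy_j^*\in\pi(\widetilde K)$, so $\|\sum_{j\leqslant J}x_j\|\geqslant\frac12\sum_jw_j$.
\end{proof}

\section{Banach spaces with prescribed Szlenk function}

\subsection{The characterization}

\begin{theorem}\label{main}
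A non-increasing ordinal valued function on $(0,1)$ is equivalent to the Szlenk function of an infinite dimensional Asplund space if and only if it is equivalent to an admissible function. More precisely, let $\varphi$ be admissible.
\begin{enumerate}[(i)]
\item There is a Banach space $X$ with a $1$-unconditional basis such that for all $\ee\in(0,1)$,
\[
\varphi(\ee)\leqslant Sz(X,\ee/2)\quad\text{and}\quad Sz(X,\ee)\leqslant\varphi(\ee/68).
\]
\item If $\varphi$ takes countable values, the same holds, with $1500$ in place of $68$, for a separable, reflexive space with a $1$-unconditional basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessary}. For (i), let $\alpha$ be the scale of Lemma \ref{scales}(i), let $\theta$ be its supremum, and let $X=X_u(\ttt_\theta,\alpha)$. Given $\ee$, choose $k,m\geqslant1$ with $\ee/2<2^{-k}\leqslant\ee$ and $\ee/68\leqslant2^{-m}<\ee/34$. By Theorem \ref{treespace},
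\[
\varphi(\ee)\leqslant\alpha_k<Sz(X,\ee/2),\qquad Sz(X,\ee)\leqslant\alpha_m\leqslant\varphi(\ee/68).
\]
For (ii), use Theorem \ref{reflexive} in the same way.
\end{proof}

\begin{remark}
Equivalence cannot be replaced by equality. The function $\varphi(\ee)=\lceil1/\ee\rceil$ is admissible, and $\varphi(3/4)=2$. But $Sz(X,3/2)>1$ for every infinite dimensional $X$, so the proof of (A3) gives $Sz(X,3/4)>2$. We have not tried to optimize the constants, and we do not know which functions with uncountable values are realized by reflexive spaces.
\end{remark}

\subsection{First application: Ordinals and universal spaces}

Proposition \ref{necessary}, Lemma \ref{scales} and Theorem \ref{treespace} recover the theorem of \cite{C1,C2}: the Szlenk indices of infinite dimensional Asplund spaces are exactly the ordinals $\omega^\xi$, $\xi\in\Lambda$. By Lemma \ref{scales}(iii), if $\xi\in\Lambda$ is not a power of $\omega$, then doubling is the only restriction on the way in which the Szlenk function approaches $\omega^\xi$.

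Let $\mathcal C_\xi$ be the class of separable spaces with Szlenk index at most $\omega^\xi$. It was shown in \cite{C1} that no member of $\mathcal C_\xi$ is universal for $\mathcal C_\xi$. When $\xi$ is not a power of $\omega$, countably many members do not suffice either.

\begin{corollary}
Suppose $1<\xi<\omega_1$ is not a power of $\omega$, and $(Z_j)_{j\in\nn}\subset\mathcal C_\xi$. There is a reflexive $X\in\mathcal C_\xi$ with an unconditional basis which is not isomorphic to a subspace of a quotient of any $Z_j$.
\end{corollary}

\begin{proof}
Each $Sz(Z_j,\ee)$ is a successor, hence less than $\omega^\xi$. By Lemma \ref{scales}(iii), there is a scale with supremum $\omega^\xi$ such that $\alpha_k\geqslant Sz(Z_j,4^{-k})$ for $j\leqslant k$. Let $X$ be given by Theorem \ref{reflexive}. If $X$ were isomorphic to a subspace of a quotient of $Z_j$, then for some $C$ and all large $k$,
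\[
\alpha_k<Sz(X,2^{-k-1})\leqslant Sz(Z_j,2^{-k-1}/C)\leqslant\alpha_k.\qedhere
\]
\end{proof}

\subsection{Second application: Subspaces and quotients}

For $\zeta\geqslant1$, write $\zeta=\omega^{\delta_1}+\cdots+\omega^{\delta_p}$ with $\delta_1\geqslant\cdots\geqslant\delta_p$. Let $\zeta^-$ be the sum of the first $p-1$ terms. If $Y$ or $X/Y$ is finite dimensional, then $Sz(X)=\max\{Sz(Y),Sz(X/Y)\}$. The next theorem covers all other Asplund spaces.

\begin{theorem}\label{triples}
Let $\xi,\zeta,\chi\in\Lambda$. There is a Banach space $X$ with a closed subspace $Y$ such that $Sz(Y)=\omega^\xi$, $Sz(X/Y)=\omega^\zeta$ and $Sz(X)=\omega^\chi$ if and only if
\[
\max\{\xi,\zeta\}\leqslant\chi\leqslant\max\{\zeta,\zeta^-+\xi\}.
\]
\end{theorem}

\begin{proof}
Suppose $X$ and $Y$ exist. The lower bound is clear. Write $\zeta=\zeta^-+\omega^\delta$ and fix $\ee$. The leading exponent of $Sz(X/Y,\ee/24)$ is at most $\zeta^-+\sigma$ for some $\sigma<\omega^\delta$, and that of $Sz(Y,\ee/8)$ is some $\tau<\xi$. By Proposition \ref{BL}, $Sz(X,\ee)<\omega^{\zeta^-+\sigma+\tau+1}$. If $\tau<\omega^\delta$, this exponent is at most $\zeta$. Otherwise $\sigma+\tau=\tau$, and the exponent is at most $\zeta^-+\xi$.

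For the converse, fix spaces $Y_1,Z_1$ with $Sz(Y_1)=\omega^\xi$ and $Sz(Z_1)=\omega^\zeta$. If $\chi=\max\{\xi,\zeta\}$, their direct sum is an example. Assume $\chi>\max\{\xi,\zeta\}$. It suffices to find $Y\subset X$ with
\[
Sz(X)=\omega^\chi,\qquad Sz(Y)\leqslant\omega^\xi,\qquad Sz(X/Y)\leqslant\omega^\zeta,
\]
since then $Y\oplus Y_1\subset X\oplus Y_1\oplus Z_1$ is an example. Put $\mu=\zeta^-$, and write $\chi=\mu+\xi'$ with $1\leqslant\xi'\leqslant\xi$. Like $\chi$, the ordinal $\xi'$ is a successor or has cofinality $\omega$.

Step 1: The space $X$. If $\xi'\in\Lambda$, let $\psi$ be a scale with supremum $\omega^{\xi'}$. Otherwise let $\psi$ be any sequence with $\psi_0=1$, $\psi_k\cdot2\leqslant\psi_{k+1}$ and supremum $\omega^{\xi'}$. In this second case $\xi'$ is a power of $\omega$, so $\mu+\xi'>\xi'$ forces $\mu\geqslant\xi'$.

Put $\alpha_0=1$ and $\alpha_k=\omega^\mu\psi_k$ for $k\geqslant1$. Then $\alpha$ is a scale with supremum $\theta=\omega^\chi$. In the first case this follows from $\omega^\mu\psi_k\psi_l\leqslant\alpha_k\alpha_l$ for $k,l\geqslant1$, and in the second from Lemma \ref{scales}(iii). Let $\ttt=\ttt_\theta$ and $X=X_s(\ttt,\alpha)$. By Theorem \ref{treespace}, $Sz(X)=\omega^\chi$.

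Step 2: The subspace. Let $t^-$ denote the immediate predecessor of a non-minimal node $t$. Let $\ttt'$ consist of the minimal nodes of $\ttt$ and the nodes with $[o(t)]_\mu<[o(t^-)]_\mu$. With the inherited order and the labels $[o(t)]_\mu<\omega^{\xi'}$, this is a labelled tree. Let $Y$ be the closed span of $(e_t)_{t\in\ttt'}$.

The segments of $\ttt'$ are the traces of the segments of $\ttt$. For $k\geqslant1$, an ordinal $\gamma$ lies in $[\alpha_kj,\alpha_k(j+1))$ if and only if $[\gamma]_\mu$ lies in $[\psi_kj,\psi_k(j+1))$. Hence $Y=X_s(\ttt',\psi)$ isometrically. If $\xi'\in\Lambda$, Theorem \ref{treespace} gives $Sz(Y)\leqslant\omega^{\xi'}\leqslant\omega^\xi$. Otherwise $\xi'<\xi$, and Lemma \ref{crude} gives $Sz(Y)\leqslant\omega^{\xi'+1}\leqslant\omega^\xi$.

Step 3: The quotient. Let $\ttt''$ have the same nodes as $\ttt$, with $s\preceq''t$ if $s\preceq t$ and $[o(s)]_\mu=[o(t)]_\mu$. Label $t$ by the remainder of $o(t)$ on division by $\omega^\mu$. Let $W=X_s(\ttt'',(1,\omega^\mu,\omega^\mu,\ldots))$, so that
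\[
\|x\|_W=\max\Bigl\{\|x\|_\infty,\ \frac12\sup\Bigl\{\Bigl|\sum_{t\in I}x(t)\Bigr|:I\text{ a segment of }\ttt''\Bigr\}\Bigr\}\leqslant\|x\|_X.
\]
By Lemma \ref{crude}, $Sz(W)\leqslant\omega^{\mu+1}\leqslant\omega^\zeta$.

Fix $x\in c_{00}(\ttt)$, and let $F$ be the downward closure of its support in $\ttt$. Put $S(t)=\sum_{s\preceq''t}x(s)$, so that $|S(t)|\leqslant2\|x\|_W$. Let
\[
y=\sum\{S(t^-)e_t:t\in F\cap\ttt',\ t\text{ not minimal}\}\in Y.
\]
By induction on the length of $t$, we have $\sum_{s\preceq t}(x-y)(s)=S(t)$ for all $t\in F$. Since $x-y$ is supported in $F$, its sum over any segment of $\ttt$ has modulus at most $4\|x\|_W$. Thus $\|x+Y\|_{X/Y}\leqslant4\|x\|_W$.

It follows that the quotient map $X\to X/Y$ factors through $W$. Hence $X/Y$ is isomorphic to a quotient of $W$, and $Sz(X/Y)\leqslant\omega^\zeta$.
\end{proof}

\end{document}
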